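\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\suf}{\operatorname{suf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}

\title{Growth of algebras satisfying prescribed relations whose degrees are not sparse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smoktunowicz proved that, over an algebraically closed field, an algebra with few defining relations has an infinite dimensional image of small growth, provided that the degrees of the relations are sparse and stay away from the powers of two. We remove the sparsity assumption, work over any field, and allow up to $\exp(n/\log^{2}n)$ relations in each large degree $n$. We also show that the remaining assumption on the degrees cannot be removed: in characteristic zero, $2^{N^{2/3+o(1)}}$ relations with degrees in $(N,2N]$ can force every infinite dimensional image to grow exponentially.
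\end{abstract}

\section*{Introduction}

An algebra with sufficiently few relations is infinite dimensional, by the theorem of Golod and Shafarevich \cite{gs}, and in fact it grows exponentially. Zelmanov \cite{zel} asked whether such an algebra always has an infinite dimensional image of polynomial growth. Smoktunowicz \cite{gen} showed that it need not, by imposing many generic relations. For groups, Ershov \cite{ers} found Golod--Shafarevich examples with property (T).

Positive results rest on the method of Lenagan and Smoktunowicz \cite{ls}. Bartholdi and Smoktunowicz \cite{sb} obtained images of polynomial growth for polynomially many relations of very sparse degrees. This was extended in \cite{s12} and then in Theorem A of \cite{s13}, the strongest result of this kind that we know. Let $K$ be algebraically closed, let $r_k$ count the relations with degrees in $(2^k,2^{k+1}]$, and put $Y=\{k:r_k\ne0\}$. Theorem A assumes that $\min Y\ge 8$, that no degree lies in an interval $[\frac78 2^k,\frac54 2^k]$, and that for $j<k$ in $Y\cup\{0\}$
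\begin{equation}\label{sparse}
2^{3k+4}r_j^{33}<r_k<2^{2^{k-j-3}},\qquad r_k<2^{2^{k/2-4}}.
\end{equation}
It gives an infinite dimensional image $R$ with $\dim R_n\le 8n^4r_k^{33}$, where $k$ is the largest element of $Y$ not exceeding $2\log n$. Condition \eqref{sparse} forces $Y$ to be sparse. For instance, it excludes the case of one relation in each degree $3\cdot2^k$. Much more is known about the growth of nil algebras \cite{by,gz,gub}, but there the degrees of the relations can be chosen freely.

Our main result replaces \eqref{sparse} by a summability condition. Let $L$ be a positive integer and put $\lambda_k=2^kL$. Let $I$ be the ideal of $A=K\langle x,y\rangle$ generated by homogeneous elements $f_1,f_2,\ldots$ of degree greater than $L$. From now on $r_k$ is the number of $f_i$ with degree in $(\lambda_k,\lambda_{k+1}]$. Put $Y=\{k:r_k\ne0\}$ and $\bar r_k=\max_{j\le k}r_j$.

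\begin{theorem}\label{A}
For every $\varepsilon>0$ there are $c,C>0$ with the following property. Let $K$ be any field, and suppose that
\begin{itemize}
\item[(i)] $|\deg f_i-\lambda_k|\ge\varepsilon\lambda_k$ for all $i,k$;
\item[(ii)] $\sum_{k\in Y}\lambda_k^{-1}\log(\lambda_kr_k)\le c$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[1.] $A/I$ maps onto an infinite dimensional graded algebra $R$ of subexponential growth.
\item[2.] If $\log r_k=O(\lambda_k^\alpha)$ with $0<\alpha<1$, and $\gamma>1/(1-\alpha)$, then $R$ can be chosen so that for all large $n$
\[
\prod_{k\in Y,\ \lambda_k\le n}r_k^4\ \le\ \dim R_n\ \le\ n^{\gamma+2}\prod_{k\in Y,\ \lambda_k\le n^\gamma}(\lambda_k\bar r_k)^C .
\]
\item[3.] If $\log r_k=O(\lambda_k^\alpha)$ with $0<\alpha<1$, then $R$ can also be chosen so that $\log\dim R_n\le n^{\alpha+o(1)}$.
\end{itemize}
\end{theorem}

Thus polynomially many relations, placed in all sufficiently large degrees permitted by (i), allow an image of growth $n^{O(\log n)}$. The growth is polynomial if moreover $\lambda_k\ge\lambda_j^{1+\delta}$ for all $j<k$ in $Y$, with any fixed $\delta>0$. The corresponding exponent in \cite{sb} is $1000$. Over infinite fields the exponent $\alpha$ in part 3 is optimal (Proposition \ref{opt}). When \eqref{sparse} holds and $\min Y$ exceeds an absolute constant, our construction also recovers the upper bound of Theorem A for large $n$, over every field (Proposition \ref{old}). We have not tried to make this constant equal to $8$.

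It is natural to ask whether (i) can be dropped as well, so that only the number of relations matters. It cannot.

\begin{theorem}\label{B}
For every sufficiently large power of two $N$ there is a set of at most $2^{230N^{2/3}(\log N)^{1/3}}$ homogeneous elements of $\mathbb Z\langle x,y\rangle$, with degrees in $(N,2N]$, which has the following property. Over every field of characteristic zero these relations define a Golod--Shafarevich algebra, and every infinite dimensional image of this algebra has exponential growth.
\end{theorem}

With $L=N$ and $N$ large, these relations satisfy (ii) for any given $c$. The ratio $2$ in Theorem \ref{B} is sharp. Indeed, fix $0<\delta<1$ and apply Theorem \ref{A} with $L=\lfloor(1-\delta/4)N\rfloor$. It shows that for some $c'>0$ and all large $N$, any $2^{c'N}$ relations with degrees in $(N,(2-\delta)N]$ allow an infinite dimensional image of polynomial growth.

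We do not know whether Theorem \ref{B} holds in positive characteristic, or with polynomially many relations, or even with $2^{\sqrt N/16}$ relations as in \eqref{sparse}. Nor do we know whether the bound $n^{O(\log n)}$ above can be made polynomial.

Sections \ref{S1} and \ref{S2} prove Theorem \ref{A}. As in \cite{ls,sb,s13}, we double the degree at each step. However, we solve only linear equations, and this is why the field is arbitrary. The image is described dually, through the factors of certain polynomials; such a description is also used in \cite{gub}. Sections \ref{S3} and \ref{S4} prove Theorem \ref{B}. There we use noncommutative rank and scaling in the spirit of \cite{ggow}, through a theorem of King \cite{king}, together with an averaging device of Ambainis and Smith \cite{as}.

\subsection*{Notation}

Logarithms are in base $2$. For a graded algebra $R$, we write $R(n)$ for the component of degree $n$ and $R_n=R(0)+\cdots+R(n)$. Let $\langle\ ,\ \rangle$ be the bilinear form on $A$ for which the monomials are orthonormal, and let $I^\perp$ be the orthogonal complement of $I$. The product $PQ$ of subspaces $P\subseteq A(m)$ and $Q\subseteq A(n)$ is isomorphic to $P\otimes Q$.

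For a subspace $P\subseteq A(n)$, let $\pre_iP$ be the least subspace $U\subseteq A(i)$ with $P\subseteq UA(n-i)$. Let $\suf_iP$ be the least $U\subseteq A(i)$ with $P\subseteq A(n-i)U$. Every element of $P$ has rank at most $\dim\suf_{n-i}P$ in $A(i)\otimes A(n-i)$. Hence
\begin{equation}\label{ps}
\dim\pre_iP\le\dim P\cdot\dim\suf_{n-i}P,
\end{equation}
and the same holds with $\pre$ and $\suf$ exchanged.

\section{General construction}\label{S1}

A \emph{block} is a pair $B=(Q,P)$ of nonzero subspaces $Q\subseteq A(a)$, $P\subseteq A(b)$ with $QP\subseteq I^\perp$. Its length is $|B|=a+b$. Its \emph{width} at the cut $i\in\{0,\ldots,a+b\}$ is
\[
w_B(i)=\dim\suf_{a-i}Q\quad(i\le a),\qquad w_B(i)=\dim\pre_{i-a}P\quad(i\ge a).
\]
So the widths at the two ends are $\dim Q$ and $\dim P$.

\begin{lemma}\label{join}
Let $B=(Q,P)$ and $B'=(Q',P')$ be blocks with $\dim P=2^h$ and $\dim Q'=\dim P'=2^{h'}$, where $1\le h'\le h$. Suppose that
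\begin{equation}\label{cond}
\sum_i\ \sum_{s+t=\deg f_i}\frac{w_B(|B|-s)}{2^h}\cdot\frac{w_{B'}(t)}{2^{h'}}\le\frac12,
\end{equation}
where $1\le s\le|B|$ and $1\le t\le|B'|$. Then for every integer $\beta$ with $0\le\beta\le h'$ there is a block $B''=(Q,P'')$ such that $P''\subseteq PQ'P'$, $\dim P''=2^{h+\beta}$, and
\[
w_{B''}(i)\le w_B(i)\quad(0\le i\le|B|),\qquad
w_{B''}(|B|+t)\le2^{h+\beta-h'}w_{B'}(t)\quad(0\le t\le|B'|).
\]
\end{lemma}

\begin{proof}
Let $\Phi=\{\phi\in PQ':Q\phi P'\subseteq I^\perp\}$. Since $B$ and $B'$ are blocks, we need only consider occurrences of a relation $f$ which cover the last $s\ge1$ positions of $B$ and the first $t\ge1$ positions of $B'$. Such an occurrence gives the linear equations $\langle g\phi g',afa'\rangle=0$ on $\phi$. Here $g\in Q$, $g'\in P'$, and $a,a'$ are monomials of degrees $|B|-s$ and $|B'|-t$.

If $\deg a\le\deg g$, the equation depends on $(g,a)$ only through the contraction of $g$ with $a$, which lies in $\suf_{\deg g-\deg a}Q$. If $\deg a>\deg g$, it depends only on the linear form on $\pre_{\deg a-\deg g}P$ obtained by contracting $a$ with $g$. In both cases the equation depends linearly on a vector in a space of dimension $w_B(|B|-s)$. The same applies to $(g',a')$. So the occurrence imposes at most $w_B(|B|-s)w_{B'}(t)$ conditions.

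By \eqref{cond}, $\dim\Phi\ge2^{h+h'-1}\ge2^{h+\beta-h'}$. Choose $\Phi_0\subseteq\Phi$ of dimension $2^{h+\beta-h'}$, and put $P''=\Phi_0P'$. The first bound on widths follows from $\Phi_0\subseteq PQ'$. The second is immediate for cuts in $P'$. For cuts in $Q'$ it follows from \eqref{ps} applied to $\Phi_0$.
\end{proof}

We say that $B''$ is obtained by \emph{joining $B'$ to $B$ on the right with rise $\beta$}. Joining on the left is defined symmetrically.

Now assume (i) and (ii). We may suppose that $Y\ne\emptyset$, and, after replacing $L$ by $\lambda_{\min Y}$, that $0\in Y$. Then $L\ge1/c$. Put $\eta=\varepsilon/10$, and fix an integer $e$ with $2^{-e}\le\eta$. The constant $c$ will be small in terms of $\eta$ and $e$. Put
\[
\rho_k=\log(\lambda_k^2r_k)\quad(k\in Y),\qquad\rho_k=0\quad(k\notin Y).
\]
We are free to enlarge $Y$ and the numbers $\rho_k$, as long as $\sum_k\rho_k/\lambda_k\le3c$.

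Choose an integer $h_0$ such that $l_0=2h_0$ lies in $[(1-\eta)L,(1-\eta/2)L]$. We start from the two blocks
\[
G_0=(A(h_0),A(h_0)),\qquad G_*=(A(1),A(1)).
\]
We put $h_*=1$ and $l_*=\lambda_*=2$, and regard the index $*$ as smaller than $0$.

Call $j\ge1$ \emph{active} if $j\in Y$ or $j-1\in Y$. For inactive $j$ put $h_j=h_{j-1}$ and $u_j=z_j=0$. For each active $j$ we will choose
\begin{itemize}
\item an integer $\Delta_j\ge\max_{k\le j}\rho_k$;
\item an index $q=q(j)$, which is $*$ or a multiple of $e$ with $0\le q\le j-1-e$.
\end{itemize}
These choices determine
\[
\beta_j=\min(h_q,\Delta_j),\quad u_j=\lceil\Delta_j/\beta_j\rceil,\quad z_j=u_j\lambda_q,\quad h_j=h_{j-1}+u_j\beta_j.
\]
Note that
\begin{equation}\label{rise}
\Delta_j\le h_j-h_{j-1}\le2\Delta_j,\qquad z_j\le\lambda_q(1+\Delta_j/h_q).
\end{equation}
In particular $h_q\ge\rho_k$ whenever $0\le k\le q$. We require that
\begin{itemize}
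\item[(A)] $h_{q(j)}/\lambda_{q(j)}\ge\rho_k/(\eta\lambda_k)$ whenever $j$ is active and $q(j)<k\le j$;
\item[(B)] $\sum_jz_j/\lambda_j\le\eta/4$.
\end{itemize}

\begin{proposition}\label{blocks}
If (A) and (B) hold, then there are blocks $G_j=(Q_j,P_j)$ of lengths $l_j\in[(1-\eta)\lambda_j,\lambda_j]$ such that $\dim Q_j=\dim P_j=2^{h_j}$ and all widths of $G_j$ are at most $2^{h_j}$. Moreover, the spaces $W_j=Q_jP_j$ satisfy
\begin{equation}\label{nest}
W_j\subseteq W_{q(j)}^{u_j}\,W_{j-1}^2\,W_{q(j)}^{u_j}.
\end{equation}
\end{proposition}

\begin{proof}
Fix one end of a block. The \emph{relative width} of a cut is its width divided by the width at that end. For $k\in Y$, call a distance $s$ \emph{$k$-high} if $s\le(1-\varepsilon)\lambda_{k+1}$ and the cut at distance $s$ from that end has relative width greater than $2^{-\rho_k}$. Put
\[
E_k=\{0,\lambda_k\}\ \text{ if }e\mid k,\qquad E_k=[0,\lambda_k/2]\ \text{ otherwise}.
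\]
We include two more statements in the induction, for both ends of $G_j$ and all $k\in Y$.
\begin{itemize}
\item[(a)] If $k<j$, every $k$-high distance is within $2\eta\lambda_k$ of $E_k$.
\item[(b)] If $k=j$, every $k$-high distance is within $\eta\lambda_k$ of $0$ or $l_j$.
\end{itemize}
They hold for $G_0$, since its widths are $2^{|i-h_0|}$ and $\rho_0\le\eta L$.

To construct $G_j$, join two copies of $G_{j-1}$ with rise $0$, and call the result $X$. If $j$ is active, put $q=q(j)$ and $\beta=\beta_j$. Join $u_j$ copies of $G_q$ on the right, one at a time and each with rise $\beta$. Then do the same on the left. Once these joins are shown to be possible, the assertions of the proposition follow from Lemma \ref{join}, from (B), and from
\[
2l_{j-1}\le l_j\le2l_{j-1}+2z_j.
\]

All the blocks involved have length at most $\lambda_j$. So only relations with degree in $(\lambda_k,\lambda_{k+1}]$ for some $k\le j-1$ occur in \eqref{cond}. Fix such a $k\in Y$. Put $E=E_k$ if $k<j-1$, and $E=\{0,\lambda_k\}$ if $k=j-1$.

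\emph{Step 1. The $k$-high distances of $G_{j-1}$, $X$ and $G_q$ are within $2\eta\lambda_k$ of $E$.}
For $G_{j-1}$ this is (a) or (b). If $k<j-1$, a $k$-high cut of $X$ lies in the nearer copy of $G_{j-1}$. If $k=j-1$, its distance is within $\eta\lambda_k$ of $0$, $l_k$ or $2l_k$. The last case is excluded, because $2l_k-\eta\lambda_k>(1-\varepsilon)\lambda_{k+1}$.

For $G_q$ with $k\le q$, use (a), (b) and $e\mid q$. If $k>q$, every distance in $G_q$ is at most $\lambda_q\le\lambda_k/2$. Moreover $\lambda_q\le\eta\lambda_k$ if $e\mid k$ or $k=j-1$.

\emph{Step 2. Suppose that some copies of $G_q$ have been joined. Seen from the end being extended, the $k$-high distances are within $3\eta\lambda_k$ of $E$.}
A cut at distance at most $(1-\varepsilon)\lambda_j$ lies in $X$ or in one of the copies of $G_q$ on the near side. Let $v$ be the number of copies between this constituent and the end. By Lemma \ref{join}, the relative width of the cut is at most $2^{-v\beta}$ times its relative width in the constituent. In particular it is at most $1$.

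Suppose that the cut is $k$-high. If $\beta\ge\rho_k$, then $v=0$ and Step 1 applies. Otherwise $\beta=h_q<\rho_k$ and $k>q$. Then (A) and $v\beta<\rho_k$ give $\lambda_q<\eta\lambda_k$ and $v\lambda_q<\eta\lambda_k$. So a cut in a copy of $G_q$ has distance less than $2\eta\lambda_k$. A cut in $X$ is $k$-high for $X$, and its distance has grown by less than $\eta\lambda_k$.

\emph{Step 3. Every join satisfies \eqref{cond}.}
Let $s+t=\deg f_i\in(\lambda_k,\lambda_{k+1}]$. By (i),
\[
(1+\varepsilon)\lambda_k\le s+t\le(1-\varepsilon)\lambda_{k+1}.
\]
If $s$ and $t$ were both $k$-high, then $s+t$ would be within $5\eta\lambda_k$ of $E+E\subseteq[0,\lambda_k]\cup\{\lambda_{k+1}\}$. This is impossible. So one of the two relative widths is at most $2^{-\rho_k}$, and the other is at most $1$. The sum in \eqref{cond} is therefore at most
\[
\sum_{k\in Y}r_k\lambda_{k+1}2^{-\rho_k}\le4/L\le1/2.
\]

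\emph{Step 4. Statements (a) and (b) hold for $G_j$.}
If $j$ is inactive, then $G_j=X$ and $j-1,j\notin Y$, so Step 1 suffices. If $j$ is active, then $u_j\beta\ge\rho_k$ for all $k\le j$. So no cut in $X$ is $k$-high in $G_j$. This gives (b), since $z_j\le\eta\lambda_j$. For $k<j$, Step 2 shows that a $k$-high distance is either less than $2\eta\lambda_k$ or $k$-high for $G_q$. By Step 1, this gives (a).
\end{proof}

\section{Dimensions of the images}\label{S2}

Given the blocks of Proposition \ref{blocks}, put
\[
J=\{f\in A:\langle afb,W_j\rangle=0\text{ for all }a,b\in A\text{ and }j\ge0\},\qquad R=A/J.
\]
Then $J$ is a homogeneous ideal containing $I$. Also $\dim R(l_j)\ge\dim W_j=4^{h_j}$, so $R$ is infinite dimensional.

The \emph{factor space} of $W_j$ between cuts $i\le i'$ is the least $U\subseteq A(i'-i)$ with $W_j\subseteq A(i)UA(l_j-i')$. The orthogonal complement of $J(n)$ in $A(n)$ is the sum of all factor spaces of degree $n$. So $\dim R(n)$ is the dimension of this sum.

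\begin{lemma}\label{growth}
Let $n\ge3$. Suppose that $l_\kappa\ge n$, and that $l_{q(j)}\ge n$ for all active $j>\kappa$. Then $\dim R(n)\le\lambda_\kappa(\kappa+2)^2\,2^{4h_\kappa}$.
\end{lemma}

\begin{proof}
The factor space of $W_j$ between $i$ and $i'$ has dimension at most $w_{G_j}(i)w_{G_j}(i')\le4^{h_j}$. This is clear if the two cuts lie on opposite sides of the boundary between $Q_j$ and $P_j$. Otherwise it follows from \eqref{ps}.

By \eqref{nest}, each $W_j$ with $j>\kappa$ is contained in a product of spaces $W_i$ with $i\le\kappa$ and $l_i\ge n$. An interval of length $n$ meets at most two of these. So every factor space of degree $n$ lies in a factor space of some $W_i$ with $i\le\kappa$, or in a space $(\suf_tW_i)(\pre_{n-t}W_{i'})$ with $i,i'\le\kappa$. There are at most $2\lambda_\kappa$ spaces of the first kind and $n(\kappa+1)^2$ of the second. Each has dimension at most $2^{4h_\kappa}$.
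\end{proof}

\begin{lemma}\label{subexp}
If $\sum_j\Delta_j/\lambda_j<\infty$ and $q(j)\to\infty$ along the active indices, then $R$ has subexponential growth. The second condition is void if $Y$ is finite.
\end{lemma}

\begin{proof}
By \eqref{rise}, $h_j=o(l_j)$. Fix $0<\xi<1$, and choose $j_0$ with $\sum_{i\ge j_0}4^{h_i}\xi^{l_i}\le1$. Choose $\kappa\ge j_0$ such that $q(j)\ge j_0$ for all active $j>\kappa$.

Let $U(n)$ be the sum of all products of degree $n$ of the spaces $W_i$, $j_0\le i\le\kappa$. Induction on $n$ gives $\dim U(n)\le\xi^{-n}$. By \eqref{nest}, every factor space of degree $n>2\lambda_\kappa$ lies in $A(a)U(n-a-b)A(b)$ for some $a,b\le\lambda_\kappa$. Hence $\dim R(n)=O(\xi^{-n})$.
\end{proof}

It remains to choose the parameters. In the next lemma and the proof of Theorem \ref{A}, we take
\[
\Delta_j=\Big\lceil2^e\eta^{-1}\max_{k\le j}\rho_k\Big\rceil.
\]
Then $\sum_j\Delta_j/\lambda_j=O_\varepsilon(c)$. For small $c$, we also have $h_k\ge2^e\eta^{-1}\rho_k$ for all $k\ge0$.

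\begin{lemma}\label{greedy}
For active $j$, let $\ell_j\ge2\Delta_j$ be numbers with $\sum_j\ell_j/\lambda_j\le2^{-e-3}$. Define $q(j)$ inductively as the largest $q\in\{*,0,e,2e,\ldots\}$ such that
\begin{equation}\label{choice}
\lambda_q\le\ell_j\qquad\text{and}\qquad h_q/\lambda_q\ge\Delta_j/\ell_j.
\end{equation}
Then (A) and (B) hold.
\end{lemma}

\begin{proof}
The index $*$ satisfies \eqref{choice}. Any other solution has $q\le j-1-e$. By \eqref{rise}, $z_j\le2\ell_j$, which gives (B).

Let $q(j)<k\le j$, and let $k'$ be the least multiple of $e$ with $k'\ge k$. Then $k'$ fails \eqref{choice}. If $\lambda_{k'}>\ell_j$, then
\[
\rho_k/(\eta\lambda_k)\le\Delta_j/\lambda_{k'}<\Delta_j/\ell_j.
\]
Otherwise
\[
\rho_k/(\eta\lambda_k)\le h_{k'}/\lambda_{k'}<\Delta_j/\ell_j.
\]
In both cases (A) follows from \eqref{choice} for $q(j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
1. For small $c$, we can choose $\ell_j$ as in Lemma \ref{greedy} with $\ell_j/\Delta_j\to\infty$. Every $q$ with $\lambda_q\le\ell_j/\Delta_j$ satisfies \eqref{choice}. So $q(j)\to\infty$, and Lemma \ref{subexp} applies.

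2. Take $\ell_j=\lambda_j/j^2$ for $j\ge j_0$, and $\ell_j=2\Delta_j$ for $j<j_0$. This is allowed if $j_0$ is large. Since $\ell_j/\Delta_j\ge\lambda_j^{1-\alpha-o(1)}$, we have $l_{q(j)}\ge\lambda_j^{1/\gamma}$ for large active $j$. For large $n$, Lemma \ref{growth} therefore applies to the largest $\kappa$ with $\lambda_\kappa\le n^\gamma$. Each element of $Y$ accounts for at most two active indices. So \eqref{rise} gives
\[
4h_\kappa\le4h_0+C\sum_{k\in Y,\ k\le\kappa}\log(\lambda_k\bar r_k),
\]
with $C$ depending only on $\varepsilon$. Summing over the degrees up to $n$ gives the upper bound. The lower bound follows from $\dim R(l_j)\ge4^{h_j}$, $l_j\le\lambda_j$ and $h_j\ge2\sum_{k\le j}\rho_k$.

3. Enlarge $Y$ and the $\rho_k$ so that $\rho_k=C_1\lambda_k^\alpha$ for all large $k$, where $C_1\ge1$ is a constant. Take $\ell_j$ as in part 2. Now $h_q\ge\lambda_q^\alpha$ for large $q$, and $\Delta_j=O(\lambda_j^\alpha)$. So \eqref{choice} gives $\lambda_{q(j)}\ge\lambda_j^{1-o(1)}$. Lemma \ref{growth} applies with $\lambda_\kappa=n^{1+o(1)}$, and $h_\kappa=O(\lambda_\kappa^\alpha)$.
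\end{proof}

\begin{proposition}\label{old}
Let $K$ be any field. Assume the hypotheses on the relations in Theorem A of \cite{s13}, with $\min Y$ larger than a suitable absolute constant. Then $A/I$ has an infinite dimensional graded image with
\[
\dim R_n=O\big(n^3(\log n)^2r_k^{28}\big),
\]
where $(2^k,2^{k+1}]$ is the last dyadic interval with $2^k\le n^2$ that contains the degree of a relation.
\end{proposition}

\begin{proof}
Conditions (i) and (ii) hold with $\varepsilon=1/8$ and $L$ a power of two. We index from $0\in Y$ as before, but now take $\Delta_j=\lceil\max_{k\le j}\rho_k\rceil$. The choice $q(j)=*$ for all $j$ satisfies (A), and satisfies (B) with $\eta/8$ in place of $\eta/4$. We alter it for large $j$ only.

Let $k\in Y$ have predecessor $k'$ in $Y$. By \eqref{sparse}, $k'<k-1$ and $\log r_k>33\log r_{k'}$, and also
\[
\rho_k+1\le\tfrac53\log r_k\le\lambda_k/\max(\lambda_{k'},\sqrt{\lambda_k}).
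\]
For large $k$ and $j=k,k+1$, let $q(j)$ be the least multiple $q$ of $e$ with $q>k'$ and $\lambda_q\ge2\sqrt{\lambda_k}$. Then $\rho_k\lambda_q=O(\lambda_k)$ and $h_q\ge\rho_{k'}$. For large $k$ this gives $q\le j-1-e$ and (A). It also gives $z_j/\lambda_j=O(1/\rho_{k'})$. These terms are summable, so (B) holds if we make the alteration late enough.

Given a large $n$, let $k$ be the largest element of $Y$ with $\lambda_k\le n^2$. Let $\kappa>k$ be least with $l_\kappa\ge n$. Lemma \ref{growth} applies, $\lambda_\kappa=O(n^2)$, and
\[
4h_\kappa\le4h_0+16\sum_{i\in Y,\ i\le k}(\rho_i+1)\le16\cdot\tfrac53\cdot\tfrac{33}{32}\log r_k+O(1)\le28\log r_k+O(1).\qedhere
\]
\end{proof}

The next statement is a standard dimension count; compare \cite{hs,gen}.

\begin{proposition}\label{opt}
Let $K$ be infinite. For all $n,w\ge1$ there are $2nw^2$ elements of $A(n)$ such that every infinite dimensional graded image $R$ of $A$ in which they vanish has $\dim R_n>w$.
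\end{proposition}

\begin{proof}
Suppose that $\dim R_n\le w$. A nonzero linear form on $R(n)$ induces a form on $A(n)$. Its value on a monomial is a product of $n$ matrices of size at most $w\times w$, where the $i$-th matrix depends only on $i$ and the $i$-th letter. All such forms lie in a fixed closed cone of dimension at most $2nw^2$. The annihilator of $2nw^2$ general elements of $A(n)$ meets this cone only in $0$.
\end{proof}

Take $L$ large and even, and impose these relations for every $n=3\lambda_k/2$, with $w=\lceil2^{n^\alpha}\rceil$. This shows that $\alpha$ cannot be decreased in part 3 of Theorem \ref{A}.

\section{Relations which bound the noncommutative rank}\label{S3}

In the rest of the paper $N$ is a large power of two. Let $D$ be the largest power of two with $D^3\log N\le N$, and put $b=N/D$ and $m=2^b$. Then
\begin{equation}\label{bD}
D^2\log N\le b\le2N^{2/3}(\log N)^{1/3}.
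\end{equation}
We work over $\C$. Let $V=A(b)$, with monomial basis $v_1,\ldots,v_m$. A \emph{module} is a graded left module $M=\bigoplus_{i\in\mathbb Z}M_i$ over the free algebra on $V$, with each $M_i$ finite dimensional and $VM_i\subseteq M_{i+1}$. Submodules are graded. For $i<j$ put
\[
\nu_{ij}(M)=\min_{M'}\big(\dim(M/M')_i+\dim M'_j\big),
\]
where $M'$ runs over the submodules of $M$. This is the noncommutative rank of the space of maps $M_i\to M_j$ given by $V^{j-i}$.

\begin{proposition}\label{test}
For $D<n\le2D$ there is a set $Z_n\subseteq V^n$ of at most $m^{30}b^{21n^2}$ elements with integer coefficients which has the following property. If $Z_nM=0$ and $\dim M_i\le W$ for $0<i<n$, then $\nu_{0n}(M)\le W/m$.
\end{proposition}

The essential point is that $Z_n$ does not depend on $W$. Fix $n$ for the rest of this section.

Call a module $M=M_0\oplus\cdots\oplus M_n$ with Hermitian inner products on its components \emph{balanced of size $\nu\ge1$} if the following hold. We have $\dim M_0=\dim M_n=\nu$, and $\dim M_i\le m\nu$ for all $i$. There are positive semidefinite operators $S_i$ on $M_i$, with $S_0=1$ and $S_n=1$, such that the maps $X_a:M_i\to M_{i+1}$ given by the $v_a$ satisfy
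\[
\sum_aX_a^*X_a=S_i,\qquad\sum_aX_aX_a^*=S_{i+1}\qquad(0\le i<n).
\]
In this case $\tr S_i=\nu$ for all $i$.

\begin{lemma}\label{bal}
Let $Z\subseteq V^n$. Suppose that $ZM=0$, that $\dim M_i\le W$ for $0<i<n$, and that $\nu=\nu_{0n}(M)>W/m$. Then $Z$ annihilates a balanced module of size $\nu$.
\end{lemma}

\begin{proof}
Discard the components outside $[0,n]$. The number $\nu$ is the minimum of the submodular function $\operatorname{codim}U+\dim V^nU$ on subspaces $U\subseteq M_0$. So there is a least minimizer $U_0$. If $\dim M_0>\nu$, then $U_0\ne0$, and replacing $M_0$ by a hyperplane not containing $U_0$ leaves $\nu$ unchanged. Repeating this and the dual operation, we arrive at $\dim M_0=\dim M_n=\nu$. Then $\dim M'_n\ge\dim M'_0$ for every submodule $M'$.

We use the following result of King \cite[Propositions 3.2 and 6.5]{king}. Let $M$ be a finite dimensional complex representation of a quiver, and let $\theta_i$ be integers attached to the vertices. Suppose that $\sum\theta_i\dim M'_i\ge0$ for every subrepresentation $M'$, with equality for $M$. Then the direct sum of the factors of some filtration of $M$ has Hermitian inner products for which, at each vertex $i$,
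\[
\sum_{X\text{ into }i}XX^*-\sum_{X\text{ out of }i}X^*X=\theta_i.
\]
Apply this with $\theta_0=-1$, $\theta_n=1$ and all other $\theta_i=0$. The resulting direct sum is balanced, and it is annihilated by $Z$.
\end{proof}

We now build a product of matrices over $V$, one factor at a time, which acts nontrivially on a given balanced module. Put $k_0=m^{15}$ and $\delta=b^{-4n}$. By \eqref{bD}, $\delta\ge1/m$.

Let $\kappa$ be an integral power of two with $\kappa\ge1/(8m^2)$, and let $U\subseteq\C^{k_0\kappa}\otimes M_i$ be a subspace. Operators on $M_i$ act on this tensor product through the second factor. Let $P$ be the orthogonal projection onto $(\kappa+S_i)^{1/2}U$, and put
\[
\phi(U,\kappa)=\tr\big(P\,S_i(\kappa+S_i)^{-1}\big).
\]
Equivalently, $\phi(U,\kappa)$ is the sum of the min--max values of the quotient $\langle u,S_iu\rangle/\langle u,(\kappa+S_i)u\rangle$ on $U$. In this section $\langle\ ,\ \rangle$ denotes the Hermitian product.

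\begin{lemma}\label{step}
For each such $\kappa\le(8m^2)^n$ there is a set $\mathcal T(\kappa)$ of at most $b^{21n}$ pairs $(\kappa',T)$ with the following properties. The number $\kappa'$ is a power of two with $1/(8m^2)\le\kappa'\le8m^2\kappa$. The matrix $T$ has size $k_0\kappa'\times k_0\kappa$, and its entries are integer combinations of the $v_a$.

Whenever $M$ is balanced of size $\nu$, $0\le i<n$, and $U\subseteq\C^{k_0\kappa}\otimes M_i$ satisfies
\[
\dim U\le k_0\nu,\qquad\phi(U,\kappa)\ge\delta k_0\nu,
\]
some pair in $\mathcal T(\kappa)$ satisfies $\phi(TU,\kappa')\ge b^{-3}\phi(U,\kappa)$. If $i=n-1$, this pair can be chosen with $\kappa'=1$.
\end{lemma}

\begin{proof}
Put $k=k_0\kappa$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\emph{Step 1. The set $\mathcal T(\kappa)$.}
Let $\kappa'$ run over the powers of two with
\begin{equation}\label{range}
\max(1,\kappa)/(8m^2)\le\kappa'<8m^2\kappa.
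\end{equation}
There are at most $4b+6$ of them. Write $\kappa'/\kappa=p'/p$ in lowest terms, and put $G=k/p$. Then $pp'\le8m^2$, and $G=\min(k,k_0\kappa')\ge m^{13}/8$ is a power of two.

Choose signs $\epsilon_{a\alpha\beta}(g)=\pm1$, for $a\le m$, $\alpha\le p$ and $\beta\le p'$, which are unbiased and $4$-wise independent when $g$ is uniform in $\{1,\ldots,G\}$. Such signs are obtained by evaluating a random polynomial of degree at most $3$ over $\mathbb F_{8m^3}$ at distinct points and applying a nontrivial additive character. This is possible because $(8m^3)^4$ divides $G$. Using matrix units, put
\[
t_a=\sum_{g,\alpha,\beta}\epsilon_{a\alpha\beta}(g)\,e_{gg}\otimes e_{\beta\alpha}.
\]

Next we use the device of \cite{as}. The $k^2$ tensor products of the $2\times2$ matrices $1$, $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ are integer orthogonal matrices, and they form an orthogonal basis of the $k\times k$ matrices. Conjugation by one of them multiplies each basis element by a sign. For a fixed basis element other than $1$, this sign is $-1$ for exactly half of the conjugating matrices. By Hoeffding's inequality, there is a multiset $\mathcal G$ of $O(\delta^{-4}\log k)\le b^{16n+3}$ of these matrices on which each of these $k^2-1$ signs has mean at most $\delta^2$ in absolute value.

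For an operator $P$ on $\C^k\otimes M_i$, let $\bar P$ be its partial trace over $\C^k$, divided by $k$. Put $P_\Gamma=(\Gamma\otimes1)P(\Gamma\otimes1)^*$. Expanding $P$ in the above basis gives
\begin{equation}\label{twirl}
\Big\|\frac1{|\mathcal G|}\sum_{\Gamma\in\mathcal G}P_\Gamma-1\otimes\bar P\Big\|_2\le\delta^2\|P\|_2.
\end{equation}
Let $\mathcal T(\kappa)$ consist of the pairs $(\kappa',\sum_at_a\Gamma v_a)$ with $\Gamma\in\mathcal G$.

\emph{Step 2. The choice of $\kappa'$.}
Let $M$ and $U$ be given, and let $P$ be the projection defining $\phi=\phi(U,\kappa)$. Put $S'=S_{i+1}$, $Q=S_i(\kappa+S_i)^{-1}$ and $\tilde X_a=X_a(\kappa+S_i)^{-1/2}$. Then
\[
\sum_a\tilde X_a^*\tilde X_a=Q\le1,\qquad\sum_a\tilde X_a\tilde X_a^*\le S'/\kappa,\qquad0\le\bar P\le1,\qquad\tr\bar P\le\nu/\kappa.
\]
The operator $\sigma=\sum_a\tilde X_a\bar P\tilde X_a^*$ satisfies $\|\sigma\|\le m$, $\sigma\le S'/\kappa$, and $\tr\sigma=\phi/k\ge\nu/(m\kappa)$.

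Let $E_{\ge t}$ and $E_{<t}$ be spectral projections of $S'$. The first has rank at most $\nu/t$, so $\tr(\sigma E_{\ge t})\le m\nu/t$. Since $\dim M_{i+1}\le m\nu$, we have $\tr(\sigma E_{<t})\le m\nu t/\kappa$. Since $\|E_{<t}\tilde X_a\|^2\le t/\kappa$, we also have $\tr(\sigma E_{<t})\le m\nu t/\kappa^2$. Hence each of the two parts of the spectrum outside the range \eqref{range} carries at most $1/8$ of $\tr\sigma$.

So for some $\kappa'$ in \eqref{range}, the spectral projection $E$ of $S'$ for $[\kappa',2\kappa')$ satisfies
\[
k\tr(\sigma E)\ge\phi/(8b).
\]
If $i=n-1$, then $S'=1$, and $E\ne0$ forces $\kappa'=1$.

\emph{Step 3. Moments.}
Put $F=(p')^{-1/2}\sum_at_a\otimes\tilde X_a$, $H_0=F^*F$ and $H_1=F^*EF$. The operator $EF$ is block diagonal, with blocks $B_g=\sum_\mu\epsilon_\mu(g)Y_\mu$. Here $\mu=(a,\alpha,\beta)$ and $Y_\mu=(p')^{-1/2}e_{\beta\alpha}\otimes E\tilde X_a$. We have
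\[
\Sigma:=\sum_\mu Y_\mu^*Y_\mu=1\otimes\sum_a\tilde X_a^*E\tilde X_a\le1,\qquad
\sum_\mu Y_\mu Y_\mu^*\le\frac p{p'}\cdot\frac{2\kappa'}\kappa=2.
\]
The mean of $B_g^*B_g$ over $g$ is $\Sigma$. By $4$-wise independence, the mean of $(B_g^*B_g)^2$ is
\[
\Sigma^2+\sum_{\mu\ne\mu'}Y_\mu^*Y_{\mu'}Y_{\mu'}^*Y_\mu+\sum_{\mu\ne\mu'}(Y_\mu^*Y_{\mu'})^2\le\Sigma+2\Sigma+2\Sigma.
\]
Here we bounded the last sum by the preceding one, using $O^2+O^{*2}\le O^*O+OO^*$ for $O=Y_\mu^*Y_{\mu'}$. The second moment of $F$ is computed in the same way. Writing $\omega(H)=\tr((1\otimes\bar P)H)$, we obtain
\[
\omega(H_0)=\phi,\qquad\omega(H_1)\ge\frac\phi{8b},\qquad\omega(H_1^2)\le5\,\omega(H_1),\qquad\tr H_1\le\tr H_0\le k_0\nu.
\]

\emph{Step 4. The choice of $\Gamma$.}
Put $\tau=640b$ and $\Lambda=\tau/\delta$. By functional calculus, define
\[
H_1'=\min(H_1,10),\qquad H_0'=\min(H_0,\Lambda),\qquad H=H_1'-\frac{H_0'}{64b}.
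\]
Since $H_1'\ge H_1-H_1^2/10$, we have $\omega(H_1')\ge\phi/(16b)$. Hence $\omega(H)\ge3\phi/(64b)$. Moreover $\|H\|_2\le2\sqrt{\Lambda k_0\nu}$ and $\|P\|_2\le\sqrt{k_0\nu}$. For large $N$ we have
\[
2\delta^2\sqrt\Lambda\,k_0\nu\le\frac{\delta k_0\nu}{64b}\le\frac\phi{64b}.
\]
So \eqref{twirl} provides $\Gamma\in\mathcal G$ with $\tr(P_\Gamma H)\ge\phi/(32b)$. Let $T=\sum_at_a\Gamma v_a$. Then $U'=TU$ is the image under $F$ of the range of $P_\Gamma$.

\emph{Step 5. The new value of $\phi$.}
Let $e_1,e_2,\ldots$ be an orthonormal basis of the range of $P_\Gamma$ consisting of eigenvectors of $P_\Gamma H_0P_\Gamma$. The eigenvalues are $y_j=\|Fe_j\|^2$, and the vectors $Fe_j$ are pairwise orthogonal.

Let $d$ be the number of $j$ with $y_j>\tau$. The rank of $H_0-H_0'$ is at most $k_0\nu/\Lambda$. So the span of these $d$ eigenvectors has a subspace of codimension at most $k_0\nu/\Lambda$ on which $\langle u,H_0'u\rangle\ge\tau\|u\|^2$. Therefore
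\[
d\le\tr(P_\Gamma H_0')/\tau+k_0\nu/\Lambda.
\]
Let $P'$ be the orthogonal projection onto $U'$. Since $H_1'\le H_1\le H_0$ and $H_1'\le10$, we get
\begin{align*}
\tr(P'E)&=\sum_{y_j>0}\frac{\langle e_j,H_1e_j\rangle}{y_j}
\ge\frac1\tau\sum_{y_j\le\tau}\langle e_j,H_1'e_j\rangle
\ge\frac{\tr(P_\Gamma H_1')-10d}\tau\\
&\ge\frac1\tau\Big(\tr(P_\Gamma H)-\frac{10k_0\nu}\Lambda\Big)\ge\frac\phi{64b\tau}.
\end{align*}
Finally, $S'\ge\kappa'E$. So every nonzero $u$ satisfies
\[
\frac{\langle u,S'u\rangle}{\langle u,(\kappa'+S')u\rangle}\ge\frac{\|Eu\|^2}{\|u\|^2+\|Eu\|^2}\ge\frac{\|Eu\|^2}{2\|u\|^2}.
\]
The min--max principle gives $\phi(U',\kappa')\ge\frac12\tr(P'E)\ge b^{-3}\phi$, for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
Consider all products $T_n\cdots T_1$ with $(\kappa_i,T_i)\in\mathcal T(\kappa_{i-1})$ and $\kappa_0=\kappa_n=1$. There are at most $b^{21n^2}$ of them, and each is a $k_0\times k_0$ matrix over $V^n$. Let $Z_n$ be the set of their entries.

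By Lemma \ref{bal}, it suffices to show that $Z_n$ annihilates no balanced module. For a balanced module of size $\nu$, the space $U=\C^{k_0}\otimes M_0$ has $\phi(U,1)=k_0\nu/2$. Since $b^{-3n}/2\ge\delta$, we can apply Lemma \ref{step} $n$ times. This gives one of the above products with $\phi(T_n\cdots T_1U,1)>0$. Some entry of this product acts nontrivially.
\end{proof}

\section{Algebras without images of subexponential growth}\label{S4}

Let $Z$ be the union of the sets $Z_n$, $D<n\le2D$. Its elements have degrees in $(N,2N]$ as elements of $A$. By \eqref{bD},
\[
|Z|\le Dm^{30}b^{84D^2}\le m^{115}.
\]
In this section all modules are annihilated by $Z$. This property passes to subquotients and to shifts of the grading. Put $g=m/(6D)^D$. By \eqref{bD}, $g\ge4D$ for large $N$.

\begin{lemma}\label{long}
If $D<j-i\le3D$ and $\dim M_t\le W$ for $i<t<j$, then $\nu_{ij}(M)\le W/g$.
\end{lemma}

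\begin{proof}
We may take $i=0$ and $j=n$. Put $g_n=m$ for $n\le2D$, and $g_n=g_{n-1}/(6D)$ for $n>2D$. We show by induction that $\nu_{0n}(M)\le W/g_n$. For $n\le2D$ this is Proposition \ref{test}.

Let $n>2D$, and put $W'=W/g_{n-1}$. For $0<t<n$, the longer of the intervals $[0,t]$ and $[t,n]$ has length between $D+1$ and $n-1$. So there are submodules $M^t$ such that
\begin{align*}
\dim(M/M^t)_0+\dim M^t_t&\le W'\qquad(t\ge n/2),\\
\dim(M/M^t)_t+\dim M^t_n&\le W'\qquad(t<n/2).
\end{align*}
Let $U=\bigcap_{t\ge n/2}M^t$, $U'=\sum_{t<n/2}M^t$ and $\tilde M=(U+U')/U'$. Then $\dim\tilde M_t\le W'$ for $0<t<n$, and
\[
\nu_{0n}(M)\le\nu_{0n}(\tilde M)+\dim(M/U)_0+\dim U'_n\le\nu_{0n}(\tilde M)+nW'.
\]
Repeat the argument with $\tilde M$ and $W'$, and so on. Eventually the intermediate components vanish, and then $\nu_{0n}=0$. Since $g_{n-1}\ge2$, we obtain $\nu_{0n}(M)\le2nW'\le W/g_n$.
\end{proof}

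Let $\mathcal I_p$ be the set of integers in $(pD,(p+1)D]$. We say that a module has \emph{width at most $W$ on $\mathcal I_p$} if its components with index in $\mathcal I_p$ have dimension at most $W$.

\begin{lemma}\label{split}
If $M$ has width at most $W$ on $\mathcal I_p$, then there is a submodule $M'$ such that $M/M'$ has width at most $DW/g$ on $\mathcal I_{p-1}$, and $M'$ has width at most $DW/g$ on $\mathcal I_{p+1}$.
\end{lemma}

\begin{proof}
Take $p=0$. First let $i\in\mathcal I_{-1}$, and let $\bar M$ be a module with $\dim\bar M_t\le W$ for $i<t\le D$. For $j=D+1,\ldots,2D$ in turn, apply Lemma \ref{long} on $[i,j]$, and replace the current module by the submodule which attains $\nu_{ij}$. Each step makes the $j$-th component have dimension at most $W/g\le W$, so the lemma applies again at the next step. We obtain $U\subseteq\bar M$ of width at most $W/g$ on $\mathcal I_1$, with $\dim(\bar M/U)_i\le DW/g\le W$.

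Apply this to $M$ with $i=0$. Then apply it to the resulting quotient with $i=-1$, and continue down to $i=1-D$. Let $M'$ be the kernel of the map from $M$ to the last quotient. It has a filtration with $D$ factors, each of width at most $W/g$ on $\mathcal I_1$.
\end{proof}

\begin{proposition}\label{dies}
Let $t\ge1$. If $M$ has width less than $2^t$ on $\mathcal I_t$, then $V^{(2t+1)D}M_0=0$.
\end{proposition}

\begin{proof}
Let $W<2^t$ bound the width on $\mathcal I_t$. We claim that for each $s\ge0$ there is a chain of submodules
\[
M=F_0\supseteq F_1\supseteq\cdots\supseteq F_{s+1}=0
\]
such that $F_p/F_{p+1}$ has width at most $2^{-s}W$ on $\mathcal I_{t-s+2p}$. This is clear for $s=0$.

Given such a chain, apply Lemma \ref{split} to each factor, obtaining $F_p\supseteq F_p'\supseteq F_{p+1}$. Both $F'_{p-1}/F_p$ and $F_p/F'_p$ have width at most $2^{-s}WD/g$ on $\mathcal I_{t-s-1+2p}$. Since $2D/g\le1/2$, the chain $M\supseteq F_0'\supseteq\cdots\supseteq F_s'\supseteq0$ proves the claim for $s+1$.

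For $s=t$, the submodules $F_p$ and $F_{p+1}$ coincide in all degrees in $\mathcal I_{2p}$. Induction on $p$ gives $V^{(2p+1)D}M_0\subseteq F_{p+1}$. Take $p=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take the relations $Z$. By \eqref{bD}, their number is at most $2^{115b}\le2^{230N^{2/3}(\log N)^{1/3}}$. For large $N$ we have $1-2\xi+|Z|\xi^N<0$ at $\xi=2/3$. So they define a Golod--Shafarevich algebra.

Let $K$ have characteristic zero, and let $R$ be an infinite dimensional image of this algebra. The associated graded algebra of $R$, for the filtration by degree, has the same growth and satisfies the same homogeneous relations. So we may assume that $R$ is graded.

Fix $t\ge1$, and put $M_i=R(ib)$ for $0\le i\le(2t+1)D$, with all other components zero. The maps given by the $v_a$ are defined over a finitely generated subfield of $K$, and this subfield embeds in $\C$. So Proposition \ref{dies} applies. Since $R$ is generated in degree one and is infinite dimensional,
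\[
V^{(2t+1)D}M_0=R((2t+1)N)\ne0.
\]
Hence $\dim M_i\ge2^t$ for some $i\in\mathcal I_t$. Thus $\dim R_{(t+1)N}\ge2^t$ for every $t\ge1$, and $R$ has exponential growth.
\end{proof}

\end{document}
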